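# Quantum Transitions Between Minkowski and de Sitter Spacetimes at Finite Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hamiltonian probability for nucleating a de Sitter bubble from flat space is known explicitly only when the mass $M$ of the initial bubble tends to zero. We compute it for every mass below the top of the barrier and in every dimension $D\ge4$. The Mellin transform of the exponent in $M$ is a ratio of Gamma functions times one Gauss hypergeometric function. The known Minkowski to de Sitter result is its residue at the origin, and the other poles give the complete small-mass expansion. The method extends to black holes on both sides of the wall. We also prove that the Euclidean time conjugate to the mass of an oscillating wall lies strictly between the inverse temperatures of the black hole and cosmological horizons. This gives sharp bounds on the probability and shows that it is strictly monotonic in each mass. It also proves the rule, previously found numerically, that thin-wall decay seeded by a black hole prefers the lightest remnant, and it excludes smooth oscillating instantons for up-tunnelling.

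## 1 Introduction

The semiclassical theory of transitions between gravitational vacua goes back to Coleman and De Luccia [1] and to Brown and Teitelboim [2]. Their instantons do not lead from Minkowski space to a vacuum of higher energy. Farhi, Guth and Guven (FGG) [3] proposed that such a transition can occur if one starts with a small de Sitter (dS) bubble of mass $M$. Classically this bubble reaches a turning point and recollapses [4], but it can tunnel to a second turning point behind a wormhole and inflate from there. Fischler, Morgan and Polchinski (FMP) [5] derived the exponent from the Wheeler–DeWitt equation, as the sum of an explicit bulk term and a wall integral.

De Alwis, Muia, Pasquarella and Quevedo [6], building also on [7], evaluated the wall integral for $M\to0$. In four dimensions they found

$$
\mathcal P=e^{\eta J_0},\qquad J_0=\frac{\pi}{G}\,\frac{H^2+2\kappa^2}{(H^2+\kappa^2)^2}. \tag{1.1}
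$$

Here $H$ is the Hubble rate inside the bubble, $\kappa/4\pi G$ is the wall tension, and $\eta=\pm1$ labels the branch of the wave function. For $M\neq0$ they regarded the integral as analytically intractable. The later study [8] determined the bulk term in all mass ranges, while Aguirre and Johnson [9] had evaluated the wall term numerically. The same integral controls vacuum decay seeded by black holes [10–12], where its mass dependence has also been studied numerically.

The restriction to zero mass is a serious one. Only for $M>0$ is there an initial bubble that tunnels, and without the mass dependence one cannot tell whether (1.1) is the dominant contribution.

In this paper we remove the restriction. In four dimensions we find $\mathcal P=e^{\eta J(M)}$ with

$$
J(M)=\frac{\pi}{G\rho^2}\int_{s_0-i\infty}^{s_0+i\infty}\frac{ds}{2\pi i}\,
\frac{\Gamma(s)\,\Gamma(3+2s)}{(1+\frac s2)\,\Gamma(2+\frac{3s}2)^2}\;
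{}_2F_1\!\left(1+\tfrac s2,-1-\tfrac s2;2+\tfrac{3s}2;\tfrac{H^2}{\rho^2}\right)(2GM\rho)^{-s}, \tag{1.2}
$$

where $\rho^2=H^2+\kappa^2$ and $s_0>0$. This one expression covers the three mass ranges that FMP treat separately.

We then prove, with arbitrary masses on both sides, that

$$
\beta_{\rm bh}<-\frac{\partial J}{\partial M}<\beta_{\rm cos}. \tag{1.3}
$$

Here $M$ is the mass on either side, and $\beta_{\rm bh}$, $\beta_{\rm cos}$ are the inverse temperatures of the black hole and cosmological horizons on that side. The framework is that of [5, 6]: a spherical thin wall at leading WKB order, with the full gravitational back-reaction.

Section 2 sets up the formalism and derives (1.2) and its generalisations. Section 3 proves (1.3). Section 4 applies the results to other approaches, and Section 5 concludes.

## 2 Massive transitions in the Hamiltonian formalism

### 2.1 Summary of the formalism

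Let $n=D-2\geq2$, $\nu=D-1$ and $q=1/R$, where $R$ is the areal radius. The static metric functions of the inner and outer regions, $\alpha={\rm I,O}$, are $A_\alpha=R^2X_\alpha$ with

$$
X_\alpha=q^2-H_\alpha^2-\mu_\alpha q^\nu,\qquad \mu_\alpha=\frac{16\pi GM_\alpha}{n\Omega_n}\ge0 . \tag{2.1}
$$

Here $\Omega_n$ is the area of the unit $n$-sphere, and $H_\alpha^2<0$ describes anti-de Sitter (AdS) space. We write $S(R)=S_1R^n$ with $S_1=\Omega_n/4G$, so that $S$ at a horizon is its entropy. A wall of tension $\sigma$ has $\kappa=8\pi G\sigma/n>0$.

Let $\bar\alpha$ denote the side opposite to $\alpha$, and define

$$
b_\alpha=\frac{X_\alpha-X_{\bar\alpha}+\kappa^2}{2\kappa},\qquad Y=X_{\rm I}-b_{\rm I}^2=X_{\rm O}-b_{\rm O}^2 . \tag{2.2}
$$

The junction conditions [5, 6, 13] state that the proper radial derivative of $R$ is $Rb_{\rm I}$ just inside the wall and $-Rb_{\rm O}$ just outside. The wall obeys $\dot R^2=-R^2Y$, so the barrier is the region $Y>0$. When it exists it is a single interval $R_{\rm i}<R<R_{\rm o}$ (see Sec. 3.2).

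It will be useful to interpolate between the two sides:

$$
X_t\equiv(1-t)X_{\rm I}+tX_{\rm O}-t(1-t)\kappa^2=q^2-h(t)-\mu(t)q^\nu=Y+(\kappa t-b_{\rm I})^2, \tag{2.3}
$$

$$
h(t)=(1-t)H_{\rm I}^2+tH_{\rm O}^2+t(1-t)\kappa^2,\qquad \mu(t)=(1-t)\mu_{\rm I}+t\mu_{\rm O}. \tag{2.4}
$$

We assume that $h(t_0)>0$ for some $t_0\in(0,1)$. This holds for every pair of Minkowski and dS vacua, and whenever at least one vacuum is dS.

### 2.2 Tunnelling probability

The wall term of [5, 6] contributes $-\eta W$ to $\ln\mathcal P$, where

$$
W=\frac1\pi\int_{R_{\rm i}}^{R_{\rm o}}\Theta\,dS,\qquad
\Theta=\cos^{-1}\frac{-b_{\rm O}}{\sqrt{X_{\rm O}}}-\cos^{-1}\frac{b_{\rm I}}{\sqrt{X_{\rm I}}}. \tag{2.5}
$$

The condition $Y>0$ says that $\sqrt{X_{\rm I}}$, $\sqrt{X_{\rm O}}$ and $\kappa$ are the sides of a triangle. With $\kappa$ as the base, the height is $\sqrt Y$ and $\Theta$ is the angle at the apex. We therefore define, at every radius,

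$$
\phi=\begin{cases}1-\Theta/\pi, & Y>0,\\ 1,& X_{\rm I},X_{\rm O}>0\ \text{ and }\ |\sqrt{X_{\rm I}}-\sqrt{X_{\rm O}}|\ge\kappa,\\ 0,&\text{otherwise},\end{cases}
\qquad\quad J=\int_0^\infty\phi\,\frac{dS}{dR}\,dR . \tag{2.6}
$$

We have $\phi>0$ exactly when both $X_\alpha$ are positive and $\sqrt{X_{\rm I}}+\sqrt{X_{\rm O}}>\kappa$. Equivalently, $X_t>0$ for all $t\in[0,1]$. Each $X_t$ is positive on an interval of $q$, so the support of $\phi$ is an interval $(R_-,R_+)$, and it lies in $R<h(t_0)^{-1/2}$. It follows that $J$ is bounded, is continuous in all parameters, and vanishes when either mass is large. Moreover,

$$
J=S(R_+)-S(R_-)-W. \tag{2.7}
$$

A horizon of side $\alpha$ is an end of the support if $b_\alpha<0$ there, that is, if $X_{\bar\alpha}>\kappa^2$. Any other end is a turning point.

Consider the Schwarzschild to dS transition in $D=4$, with $H_{\rm O}=M_{\rm I}=0$, $H_{\rm I}=H$ and $M_{\rm O}=M$. The rule just stated gives:

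- $R_-=2GM$ for $M<M_{\rm S}=1/(2G\rho)$, and $R_-=R_{\rm i}$ otherwise;
- $R_+=1/H$ for $M<M_{\rm D}=(H^2-\kappa^2)/(2GH^3)$, and $R_+=R_{\rm o}$ otherwise.

Thus $S(R_+)-S(R_-)$ is precisely the FMP bulk term in each of its three ranges [5, 6], and

$$
\mathcal P=e^{\eta J}. \tag{2.8}
$$

With general masses and vacuum energies, the exponent of any channel differs from $J$ only by explicit area terms, by (2.7). For $D>4$ we take (2.6) as the exponent. Section 3.1 confirms that it satisfies the Hamilton–Jacobi relation between action and Euclidean time.

We shall need one derivative. From $\cos\Theta=(X_{\rm I}+X_{\rm O}-\kappa^2)/(2\sqrt{X_{\rm I}X_{\rm O}})$ and $\sqrt{X_{\rm I}X_{\rm O}}\,\sin\Theta=\kappa\sqrt Y$, we find

$$
\frac{\partial\phi}{\partial X_\alpha}=\frac{b_\alpha\,\theta(Y)}{2\pi X_\alpha\sqrt Y}+\theta(-b_\alpha)\,\delta(X_\alpha). \tag{2.9}
$$

The second term is the unit jump of $\phi$ at a horizon.

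### 2.3 Schwarzschild–de Sitter to Schwarzschild–de Sitter transitions

The obstacle to evaluating $J$ is that its turning points are roots of a polynomial of degree $2\nu$. A Mellin transform removes them.

**An identity for the apex angle.** Fix two numbers $f_{\rm I},f_{\rm O}$ and set $X_\alpha=p-f_\alpha$, with $p$ variable. The $b_\alpha$ are then constants and $Y=p-Q$, where $Q=f_{\rm I}+b_{\rm I}^2$. By (2.3),

$$
f(t)\equiv(1-t)f_{\rm I}+tf_{\rm O}+t(1-t)\kappa^2=Q-(\kappa t-b_{\rm I})^2 .
$$

Suppose that $f(t_0)>0$, and let $\mathcal L$ be the line $\operatorname{Re}t=t_0$, oriented upwards. We claim that for $w>0$

$$
w\int_0^\infty\phi\,p^{-w-1}dp=\int_{\mathcal L}\frac{dt}{2\pi i}\,\frac{f(t)^{-w}}{t(1-t)} . \tag{2.10}
$$

By continuity we may assume that both $b_\alpha\neq0$. Move $\mathcal L$ to the line $\kappa t=b_{\rm I}+iy$. On the real axis $f$ is concave with its maximum at $b_{\rm I}/\kappa$, and $\operatorname{Re}f(t)\ge f(\operatorname{Re}t)$. Hence $\operatorname{Re}f>0$ between the two lines, and no branch cut is met.

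The pole at $t=0$ is crossed if $b_{\rm I}<0$ and contributes $f_{\rm I}^{-w}$. The pole at $t=1$ is crossed if $b_{\rm O}<0$ and contributes $f_{\rm O}^{-w}$. On the new line $f=Q+y^2$, so the right-hand side of (2.10) becomes

$$
\sum_\alpha\left[\theta(-b_\alpha)f_\alpha^{-w}+\frac1\pi\int_0^\infty\frac{b_\alpha\,dy}{b_\alpha^2+y^2}\,(Q+y^2)^{-w}\right].
$$

Put $p=Q+y^2$, so that $y=\sqrt Y$ and $b_\alpha^2+y^2=X_\alpha$. By (2.9) this expression equals $\int p^{-w}d\phi$. An integration by parts gives (2.10).

**The transform in the mass.** Write $\mu_\alpha=\lambda\hat\mu_\alpha$, with fixed $\hat\mu_\alpha\ge0$ not both zero, and write $\mu(t)=\lambda\hat\mu(t)$. Change variables from $(\lambda,q)$ to $v=\lambda q^\nu$ and $p=q^2$. For real $s>0$,

$$
\int_0^\infty\lambda^{s-1}J\,d\lambda=\frac{nS_1}{2}\int_0^\infty v^{s-1}dv\int_0^\infty\phi\,p^{-w-1}dp,\qquad w=\frac{n+\nu s}{2}.
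$$

At fixed $v$, (2.10) applies with $f(t)=h(t)+\hat\mu(t)v$. On $\mathcal L$ we have

$$
|f|\ge h(t_0)+\kappa^2(\operatorname{Im}t)^2+\hat\mu(t_0)v .
$$

Since $w>s$, the resulting double integral converges absolutely. The $v$ integral is a Beta integral, and we obtain

$$
\int_0^\infty\lambda^{s-1}J\,d\lambda=\frac{nS_1}{2}\,\frac{\Gamma(s)\Gamma(C)}{\Gamma(1+s+C)}\,K(s),\qquad
K(s)=\int_{\mathcal L}\frac{dt}{2\pi i}\,\frac{\hat\mu(t)^{-s}\,h(t)^{-C}}{t(1-t)}, \tag{2.11}
$$

where $C=w-s=\tfrac12[n+(n-1)s]$ and the powers are principal. By analyticity (2.11) holds for all $\operatorname{Re}s>0$.

The integrand of $K$ is a product of powers of linear factors, so $K$ is a hypergeometric function of Lauricella type. We show in Section 3 that $J$ is non-increasing in $\lambda$. Since $J$ is also continuous, Mellin inversion recovers it at every $\lambda>0$, with the inversion integral taken between symmetric limits.

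The residue at $s=0$ is the massless exponent,

$$
J(0)=S_1\int_{\mathcal L}\frac{dt}{2\pi i}\,\frac{h(t)^{-n/2}}{t(1-t)} .
$$

For $n=2$, evaluation by residues gives the dS to dS result of [6, 7] before background subtraction. Because $J$ is continuous, its Minkowski limit is independent of the order in which $H_{\rm O}$, $M_{\rm I}$ and $M_{\rm O}$ are sent to zero. The order dependence noted in [6] can therefore come only from the background term.

### 2.4 Schwarzschild to de Sitter transitions

Now set $H_{\rm O}=M_{\rm I}=0$, $H_{\rm I}=H$ and $\lambda=\mu_{\rm O}$. Then $\hat\mu(t)=t$ and $h=(1-t)(H^2+\kappa^2t)$. Define

$$
\rho^2=H^2+\kappa^2,\qquad \xi=H^2/\rho^2,\qquad m=\mu_{\rm O}\,\rho^{\,n-1}.
$$

The function $K$ is the case $e_1=1+s$, $e_2=1+C$ of the identity

$$
\int_{\mathcal L}\frac{dt}{2\pi i}\,t^{-e_1}(1-t)^{-e_2}(H^2+\kappa^2t)^{-C}
=\frac{\rho^{-2C}\,\Gamma(e_1+e_2+C-1)}{\Gamma(e_2)\,\Gamma(e_1+C)}\;{}_2F_1(C,1-e_2;e_1+C;\xi).
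$$

To verify it, take $\operatorname{Re}e_2<1$, wrap $\mathcal L$ around the cut $t\geq1$, and put $t=1/(1-u)$. The left-hand side becomes

$$
\rho^{-2C}\,\frac{\sin\pi e_2}{\pi}\int_0^1u^{-e_2}(1-u)^{e_1+e_2+C-2}(1-\xi u)^{-C}du ,
$$

which is Euler's integral for ${}_2F_1$. Both sides are analytic for $\operatorname{Re}(e_1+e_2+C)>1$, so the restriction on $e_2$ can be dropped.

Substituting in (2.11) gives our first main result:

$$
\boxed{\;J=S(1/\rho)\int_{s_0-i\infty}^{s_0+i\infty}\frac{ds}{2\pi i}\,g(s)\,m^{-s},\qquad
g(s)=\frac{n\,\Gamma(s)\,\Gamma(1+s+2C)}{2C\,\Gamma(1+s+C)^2}\;{}_2F_1(C,-C;1+s+C;\xi)\;} \tag{2.12}
$$

for any $s_0>0$. For $n=2$ this is (1.2). Two limits provide checks.

- The residue at $s=0$ gives
$$J_0=S(1/\rho)\,\frac{n!}{\Gamma(1+\frac n2)^2}\;{}_2F_1\!\left(\tfrac n2,-\tfrac n2;1+\tfrac n2;\xi\right).$$
For $n=2$ this equals $S(1/\rho)(2-\xi)$, which is (1.1). Massless thin-wall actions in general dimension are already known; see for example [14].
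- For $\kappa\to0$, Gauss's summation formula gives $g=n/(2sC)$. Hence $J=S(1/H)(1-m^{n/(n-1)})$ for $m<1$. This is the dS entropy minus the black hole entropy, as (2.6) requires.

### 2.5 The approach to Minkowski space

A finite parameter integral of a globally subanalytic function is a polynomial in globally subanalytic functions and their logarithms [15]. In one variable, such a function has a convergent expansion at $0^+$ in rational powers and logarithms [16, Prop. 1.2]. These theorems apply to (2.6), whose integrand is built from semialgebraic functions and $\cos^{-1}$.

A term $m^a\ln^km$ in the expansion corresponds to a pole of order $k+1$ at $s=-a$ in the Mellin transform. For sufficiently small $m$, therefore, $J/S(1/\rho)$ equals the convergent sum of the residues of $g(s)m^{-s}$.

In $D=4$ there are simple poles at $s=0,-1,-2$ and at $s=-\frac32-\ell$ with $\ell\ge0$. There are at most double poles at $s=-3,-5,\dots$. At $s=-4,-6,\dots$ the double pole of the numerator is cancelled, because $1/\Gamma(2+\frac{3s}2)$ and ${}_2F_1/\Gamma(2+\frac{3s}2)$ both vanish. Thus

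$$
\frac{G\rho^2}{\pi}J=2-\xi-\frac2\pi\sqrt{1-\xi}\;m-\frac98m^2+\sum_{\ell\ge0}\alpha_\ell\,m^{\ell+3/2}
+\sum_{\ell\ge1}\frac{d}{ds}\Big[(s+2\ell+1)^2g(s)\,m^{-s}\Big]_{s=-2\ell-1}. \tag{2.13}
$$

After Euler's transformation of ${}_2F_1$, the coefficients involve only terminating series:

$$
\alpha_\ell=\frac{2\,\Gamma(-\frac32-\ell)\,(1-\xi)^{c_\ell}}{(2\ell)!\,(1-2\ell)\,\Gamma(c_\ell)^2}\;{}_2F_1\!\left(-2\ell,-\tfrac12-\ell;c_\ell;\xi\right),\qquad c_\ell=-\frac{1+6\ell}{4}.
$$

In physical variables the first terms are

$$
J=J_0-\frac{4\kappa M}{H^2+\kappa^2}+\frac{\sqrt2\,\pi^{3/2}}{3\,\Gamma(3/4)^2}\sqrt{\frac G\kappa}\;M^{3/2}-\frac{9\pi}{2}GM^2+O(M^{5/2}). \tag{2.14}
$$

The Minkowski limit is therefore not analytic in $M$. The linear coefficient is minus the diameter of the massless bubble, in agreement with (3.2) below.

## 3 Mass dependence of the transition probability

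### 3.1 Euclidean time

Consider one side of the wall with $\mu>0$, and drop the label $\alpha$. Primes now denote $d/dq$. From (2.1) and (2.2),

$$
X=q^2-H^2-\mu q^\nu,\qquad b=a+cq^\nu,\qquad Y=X-b^2, \tag{3.1}
$$

with $a=(H_{\bar\alpha}^2-H_\alpha^2+\kappa^2)/2\kappa$ and $c=(\mu_{\bar\alpha}-\mu_\alpha)/2\kappa$. The black hole horizon is at $q_{\rm bh}$. If $H^2>0$ there is also a cosmological horizon at $q_{\rm cos}<q_{\rm bh}$. The inverse temperature of either horizon is $\beta=4\pi/|X'|$.

Since $(\partial X/\partial M)\,|dS/dq|=-4\pi$, equation (2.9) gives

$$
-\frac{\partial J}{\partial M}=T\equiv\tau+\sum_{\rm horizons}\theta(-b)\,\beta,\qquad
\tau=2\int_{Y>0}\frac{b\,dq}{X\sqrt Y}. \tag{3.2}
$$

Here $\tau$ is the Euclidean Killing time elapsed during one oscillation of the wall, so (3.2) is the Hamilton–Jacobi relation. If there is no barrier, only the non-negative horizon terms remain.

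If there is a barrier, the sign of $T$ is not evident, because $b$ can change sign along the trajectory. We shall bound $T$ for arbitrary real $a$ and $c$, assuming only that

$$
H^2>0,\qquad\text{or}\qquad a>0\ \text{ and }\ a^2+H^2>0. \tag{3.3}
$$

The assumption of Sec. 2.1 implies (3.3) on both sides. Indeed, $h$ attains its positive maximum $a_{\rm I}^2+H_{\rm I}^2$ at $t=a_{\rm I}/\kappa$. If $h(0)=H_{\rm I}^2\le0$, this point lies to the right of $0$. The outer side follows from $t\to1-t$.

### 3.2 Bounds on the Euclidean time

We show first that $T$ does not increase with $a$. We then raise $a$ until the wall becomes static, where $T$ can be computed.

**The barrier.** Write

$$
Y=\mathcal E-U(q),\qquad U=-q^2+\gamma q^\nu+c^2q^{2\nu},\qquad \gamma=\mu+2ac,\qquad \mathcal E=-(a^2+H^2)<0 .
$$

The coefficients of $U'$ change sign exactly once, since $\gamma=\mu>0$ when $c=0$. So $U$ has exactly one critical point on $q>0$, which is a minimum. As $U(0)=0>\mathcal E$, the barrier is a single interval $(q_1,q_2)$ with $q_1>0$.

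Let $Z=\sqrt{-Y}$ be the branch that is cut along $[q_1,q_2]$ and is positive for $q>q_2$. Let $\Gamma$ be a thin anticlockwise loop around the barrier and the horizons. In $-i\oint_\Gamma b\,dq/(XZ)$, the cut contributes $\tau$ and each horizon contributes $-\frac12\beta\operatorname{sgn}b$. Hence

$$
T=\frac12\sum_{\rm horizons}\beta-i\oint_\Gamma\frac{b\,dq}{XZ}. \tag{3.4}
$$

In particular, $T$ is analytic in the parameters even when a turning point touches a horizon.

**Monotonicity in $a$.** Since $Z^2=b^2-X$, we have $\partial_a(b/Z)=-X/Z^3$. The horizon poles therefore cancel in the derivative, leaving

$$
\frac{\partial T}{\partial a}=i\oint_\Gamma\frac{dq}{Z^3}=-2\,\frac{dP}{d\mathcal E},\qquad
P(\mathcal E)=2\int_{q_1}^{q_2}\frac{dq}{\sqrt{\mathcal E-U}}=-i\oint_\Gamma\frac{dq}{Z}. \tag{3.5}
$$

The last derivative is taken at fixed $U$, and $P$ is the period of a particle in this potential.

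We now use Schaaf's theorem [17]. Suppose that a smooth potential $U$ has a single critical point on an interval, and that this point is a non-degenerate minimum. Then the period of the oscillations in that interval increases with the energy, provided that:

1. $5(U''')^2-3U''U''''>0$ wherever $U''>0$;
2. $U'U'''<0$ wherever $U''=0$.

To check these conditions, put $z=U''+2$ and $x=2\nu(2\nu-1)c^2q^{2\nu-2}\ge0$. Direct differentiation gives

$$
qU'''=(\nu-2)z+\nu x,\qquad q^2U''''=(\nu-2)(\nu-3)z+\nu(3\nu-5)x,\qquad \frac{U'}{q}=-2+\frac{z-x}{\nu-1}+\frac{x}{2\nu-1}.
$$

Where $U''>0$ we have $U''<z$ and $U''''\ge0$. Using $\nu\ge3$,

$$
\begin{aligned}
q^2\left[5(U''')^2-3U''U''''\right]&\ge(\nu-2)(2\nu-1)z^2+\nu(\nu-5)zx+5\nu^2x^2\\
&\ge5z^2-2\nu zx+5\nu^2x^2>0 .
\end{aligned}
$$

Where $U''=0$ we have $z=2$. Then $U'''>0$ and $U'/q\le-2+2/(\nu-1)<0$, which also shows that the minimum is non-degenerate. Both conditions hold, so

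$$
\partial T/\partial a\le0 . \tag{3.6}
$$

**The static limit.** Keep $\mu$, $H^2$ and $c$ fixed and increase $a$. This preserves (3.3). A point $q$ with $X>0$ lies in the barrier when $|a+cq^\nu|<\sqrt X$. These ranges of $a$ vary continuously with $q$, so their union is an interval. Its upper end is

$$
a_*=\max_{q\geq0,\ X\ge0}\left(\sqrt X-cq^\nu\right).
$$

The maximum is not attained at a horizon, where $\sqrt X$ has infinite slope. If $H^2\le0$ it is not attained at $q=0$ either, because $\sqrt{-H^2}<a<a_*$.

So as $a\to a_*$ the barrier shrinks to an interior point $q_*$, at which $b=\sqrt X>0$. In this limit $b>0$ at the horizons too, and the horizon terms in (3.2) are absent. The formula for small oscillations gives

$$
T\to T_*=\frac{2\pi}{\sqrt{-XY''/2}}\bigg|_{q_*}.
$$

At $q_*$ we have $b^2=X$ and $2bb'=X'$. In addition, (3.1) implies the identities

$$
qb''=nb',\qquad X''=\frac{nX'}{q}-2(n-1).
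$$

Substituting these in $-Y''/2=b'^2+bb''-X''/2$, we find

$$
T_*=\frac{2\pi}{\sqrt{\Phi(q_*)}},\qquad \Phi\equiv\frac{X'^2}{4}+(n-1)X,\qquad \Phi'=\frac{nX'^2}{2q}. \tag{3.7}
$$

Thus $\Phi$ is strictly increasing, and $\Phi(q_*)<\Phi(q_{\rm bh})=(2\pi/\beta_{\rm bh})^2$. Together with (3.6), this gives $T\ge T_*>\beta_{\rm bh}$.

For $H^2>0$, equation (3.4) shows that $T(a,c)+T(-a,-c)=\beta_{\rm bh}+\beta_{\rm cos}$. The lower bound applied to $(-a,-c)$ is then an upper bound on $T(a,c)$. We have proved our second main result: whenever there is a barrier,

$$
\boxed{\;\beta_{\rm bh}<T<\beta_{\rm cos}\;} \tag{3.8}
$$

with $\beta_{\rm cos}=\infty$ if $H^2\le0$. This is (1.3). Neither bound can be improved, since by (3.7) they are approached by static walls close to the corresponding horizon.

### 3.3 Bounds on the probability

Fix the mass on side $\bar\alpha$. A point $q$ lies in the barrier when

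$$
|\sqrt{X_{\bar\alpha}}-\kappa|<\sqrt{X_\alpha}<\sqrt{X_{\bar\alpha}}+\kappa .
$$

For each $q$ with $X_{\bar\alpha}>0$ this defines an interval of $M_\alpha$, which varies continuously with $q$. The masses $M_\alpha$ that admit a barrier therefore form an interval. At a nonzero end of it the turning points merge and the wall is static.

The first laws are $dS^{\rm bh}=\beta_{\rm bh}\,dM$ and $dS^{\rm cos}=-\beta_{\rm cos}\,dM$. On this interval, (3.8) then says that

$$
J+S^{\rm bh}_\alpha\ \text{ strictly decreases with } M_\alpha,\qquad J-S^{\rm cos}_\alpha\ \text{ strictly increases with } M_\alpha, \tag{3.9}
$$

where the second statement applies if $H_\alpha^2>0$.

For Schwarzschild to dS transitions the interval is $0\le M<M_{\rm cr}$, and $J(M_{\rm cr})=0$. Hence

$$
S^{\rm bh}(M_{\rm cr})-S^{\rm bh}(M)<J(M)<J_0-S^{\rm bh}(M),\qquad 0<M<M_{\rm cr}. \tag{3.10}
$$

Each bound becomes an equality at one end of the range.

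For the choice $\eta=+1$ favoured in [6], the Minkowski limit is thus the unique maximum of $\mathcal P$. A finite mass costs more than a factor $e^{-S^{\rm bh}(M)}$. For $\eta=-1$, the probability instead rises strictly from $e^{-J_0}$ to one.

## 4 Comparison to other approaches

### 4.1 Hamiltonian approach in a de Sitter background

In a Schwarzschild–dS background, $J$ is the exponent of the wormhole channel that Aguirre and Johnson evaluated numerically [9]. Suppose that the initial mass is itself a fluctuation of the background, with the usual probability $\exp[S^{\rm cos}(M)-S^{\rm cos}(0)]$.

The logarithm of the combined probability then has derivative $-\beta_{\rm cos}-\eta T$. By (3.8), this is negative for both signs of $\eta$. In this channel the zero-mass limit therefore dominates, whichever branch of the wave function is chosen.

### 4.2 Euclidean approach to seeded decay

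Gregory, Moss and Withers [10] consider a seed of mass $M_{\rm O}$ in four-dimensional dS space, a remnant of mass $M_{\rm I}$, and walls with $b_{\rm O}<0<b_{\rm I}$ along the trajectory. Their decay exponent is

$$
B=S^{\rm bh}_{\rm O}-S^{\rm bh}_{\rm I}-\frac1{2G}\sum_\alpha\oint(R-3GM_\alpha)\,d\tau_\alpha,\qquad d\tau_\alpha=\frac{b_\alpha\,|dq|}{X_\alpha\sqrt Y}. \tag{4.1}
$$

The last term, including its sign, equals $W$. To see this, integrate (2.5) by parts, noting that $\Theta=0$ at both turning points, and use (2.9) together with $R^2X'_\alpha/2=R-3GM_\alpha$.

For these walls $R_\pm$ are the two outer horizons, so (2.7) gives

$$
B=S_{\rm O}^{\rm cos}-S_{\rm I}^{\rm bh}-J. \tag{4.2}
$$

This expression extends $B$ to all masses that admit a barrier. By (3.8),

$$
\frac{\partial B}{\partial M_{\rm I}}=T_{\rm I}-\beta^{\rm I}_{\rm bh}>0,\qquad
\frac{\partial B}{\partial M_{\rm O}}=T_{\rm O}-\beta^{\rm O}_{\rm cos}<0 . \tag{4.3}
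$$

At fixed remnant mass, a heavier seed always lowers the exponent. At fixed seed mass, the lightest allowed remnant has the least exponent, so the dominant bubble either leaves no remnant or is static.

This selection rule was found numerically in [10, 11]. Mukaida and Yamada [12] obtained the expression for $\partial B/\partial M_{\rm I}$ and examined its sign numerically. Equation (3.8) establishes the sign in general. For a related argument on a fixed black hole background, see [18].

### 4.3 AdS/CFT and smooth instantons

Fu and Marolf [13] showed that inflating bubbles are not produced by smooth saddles with an AdS boundary. They left open smooth solutions without a boundary, which would exist at the special masses where the wall closes on itself in the exterior geometry.

Their inflating case satisfies (3.3), as does the flat exterior of FGG. There are two possibilities for an oscillating wall.

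- If $b<0$ at the inner turning point, (3.8) gives $\tau>0$. Starting from that point, the wall first moves to negative Euclidean time, but it reaches the outer turning point at the positive time $\tau/2$. It therefore crosses its own mirror image.
- If $b>0$ at the inner turning point, (3.8) gives $\tau>\beta_{\rm bh}$. The wall then winds more than once around the horizon in a single oscillation.

In neither case is the wall a simple closed curve. For $D\ge4$, no mass gives a smooth oscillating solution without self-intersections.

## 5 Summary and Conclusions

We have extended the explicit Minkowski to dS probability of [6] from zero mass to the whole range of masses for which tunnelling occurs. The results are as follows.

- The bulk and wall terms combine into one integral (2.6) of the angle of a triangle. Its Mellin transform is (2.11), for arbitrary masses and any $D\geq4$.
- For Schwarzschild to dS transitions the transform has the closed form (2.12). The zero-mass result is the first term of the explicit series (2.13), which converges for small mass.
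- The derivative of the exponent with respect to either mass obeys the sharp bounds (3.8). These imply the bounds (3.10) on the probability, the selection rule (4.3) for remnants, and the absence of smooth oscillating instantons for up-tunnelling.

These are statements about the leading thin-wall exponent. They do not select the sign $\eta$, and they do not decide whether the degenerate geometries underlying the FGG process belong in the gravitational path integral. They do show that those geometries cannot be replaced by smooth oscillating ones through a special choice of mass. It would be interesting to know whether (3.8) persists for thick walls and for charged black holes.
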